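\documentclass[11pt]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathcal C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A short proof of the quasipolynomial bound on Tverberg numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller, Parvatikar and Tran proved that the Tverberg numbers of a convexity space with Radon number $r$ satisfy $r_k=O(r^{\lceil\log_2r\rceil}k)$. We give a short elementary proof, with smaller constants. It consists of a greedy choice, a comparison of random subsets with `wild cards', and one expectation. We also obtain their bound $r_k=O(r^2k)$ for $S_4$ separable spaces by a brief induction, and show that $r_k=O(r_hk)$ in every space with Helly number $h\geq2$.
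\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

\paragraph{Radon's theorem and Tverberg's theorem.}
Radon~\cite{Radon} showed that $n+2$ points of $\mathbb R^n$ can always be divided into two parts with intersecting convex hulls. Tverberg~\cite{Tverberg} showed that $(k-1)(n+1)+1$ points suffice for $k$ parts. A long-studied question is how much of the second theorem is a formal consequence of the first.

\paragraph{Abstract convexity spaces.}
A \emph{convexity space} $(X,\calC)$ consists of a nonempty set $X$ and an intersection-closed family $\calC\supseteq\{\emptyset,X\}$ of its subsets, called \emph{convex}. The smallest convex set containing $P$ is denoted by $\conv(P)$. A \emph{Tverberg $k$-partition} of $P$ is a partition into $k$ parts whose hulls have a common point. The \emph{Tverberg number} $r_k$ is the least number of points that guarantees such a partition, and $r=r_2$ is the \emph{Radon number}.

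Call a finite family of convex sets \emph{bad} if its intersection is empty. The \emph{Helly number} is the least $h$ such that every bad family has a bad subfamily with at most $h$ members. The \emph{colorful Helly number} $h_c$ is the least $L$ such that any $L$ bad families have a bad \emph{transversal}, that is, a bad choice of one member from each. Taking $L$ copies of one family shows that $h\leq h_c$. We shall use the classical inequalities of Levi~\cite{Levi} and Jamison~\cite{Jamison}:
\begin{equation}\label{eq:classical}
 h<r\qquad\text{and}\qquad r_k\leq r^{\lceil\log_2k\rceil}.
\end{equation}
A \emph{halfspace} is a convex set with a convex complement. The space is \emph{$S_4$ separable} if, given two disjoint convex sets, some halfspace contains the first and misses the second.

\paragraph{Recent works on the Tverberg number.}
Bukh~\cite{Bukh} showed that Tverberg's exact formula can fail in convexity spaces, and that $r_k=O_r(k^2\log^2k)$. P\'alv\"olgyi~\cite{Palvolgyi} proved $r_k\leq r^{r^{r^{O(\log r)}}}k$, building on the fractional Helly theorem of Holmsen and Lee~\cite{HolmsenLee}. Much better coefficients were found under separation axioms~\cite{AlonSmorodinsky,CHJL,KellerSmorodinsky}. The best bounds that we know of are due to Keller, Parvatikar and Tran~\cite{KPT}. Their main estimate~\cite[Theorem~3.1]{KPT} is
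\begin{equation}\label{eq:KPT}
 r_k\leq20k\bigl(r_h+h\log(4h^2h_c)\bigr).
\end{equation}
They also proved $h_c\leq h2^r$, and deduced that $r_k=O(r^{\lceil\log_2r\rceil}k)$. For $S_4$ separable spaces they obtained $r_k\leq256hrk$, together with examples in which $r_k=\Omega(r^2k)$.

\subsection{Our results}

We give shorter proofs of these upper bounds. The examples of~\cite{KPT}, and its results on $t$-wise intersections, are not treated here.

\subsubsection{The Tverberg number in general spaces}

\begin{theorem}\label{thm:intro}
In a convexity space with Radon number $r\geq3$, we have $r_k\leq12\,r^{\lceil\log_2r\rceil}k$ for all $k\geq2$.
\end{theorem}

This is~\cite[Theorem~1.2]{KPT} with an explicit constant. We derive it from Theorem~\ref{thm:main}, a slightly stronger form of~\eqref{eq:KPT}. The plan of coloring the points at random with $2k$ colors and examining $h$ classes at a time comes from~\cite{KPT}. Each of its three parts is carried out by simpler means.
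\begin{enumerate}
\item In~\cite{KPT}, the bound on $h_c$ takes $h-1$ rounds and a covering lemma for set partitions. Since only $\log h_c$ matters, we make do with one greedy pass and one use of the Radon property.
\item In~\cite{KPT}, the probability that $h$ random hulls form a bad family is estimated through the Karpovsky--Milman theorem~\cite{KarpovskyMilman}, followed by binomial thinning and Chernoff's inequality. We use no shattering theorem. Instead, we observe that a random element is at least as useful as a wild card, which appears with the same probability and which we may place wherever we like.
\item In~\cite{KPT}, one good coloring is fixed, and a double count is performed, with separate treatment of two degenerate ranges. With $h_c$ independent colorings, a single expectation handles all $k$.
\end{enumerate}
Apart from~\eqref{eq:classical}, the proof quotes nothing.

\subsubsection{The Tverberg number in separable spaces}

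\begin{theorem}\label{thm:S4}
In an $S_4$ separable space with Radon number $r\geq3$ and Helly number $h$, we have $r_k\leq36hrk\leq36r^2k$ for all $k\geq2$.
\end{theorem}

This contains~\cite[Theorems~1.3 and~4.1]{KPT}. Only the second of the three parts has to be changed.

\subsection{Organization of the paper}

Section~\ref{sec:colorful} bounds $h_c$, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thm:intro}. The remaining sections are not needed for it. Section~\ref{sec:separable} proves Theorem~\ref{thm:S4}, and Section~\ref{sec:conclusion} removes $h_c$ from Theorem~\ref{thm:main}.

As in~\cite{KPT}, point sets and families are labeled and may contain repetitions. All spaces have a finite Radon number, and $\log$ is the natural logarithm. A \emph{$p$-random subset} of $P$ contains each element independently with probability $p$.

\section{Upper Bound on the Colorful Helly Number}\label{sec:colorful}

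The following crude bound is enough for our purposes.

\begin{lemma}\label{lem:colorful}
Every convexity space satisfies $h_c\leq h^22^r$.
\end{lemma}

\paragraph{Definitions and outline of the proof.}
We are given $h^22^r$ bad families, which we call \emph{rows}. The \emph{width} of a subfamily of their disjoint union is the largest number of members that it takes from a single row. A bad subfamily of width $1$ extends to a bad transversal. We find one by repeatedly choosing the narrowest bad subfamily available.

\begin{proof}[Proof of Lemma~\ref{lem:colorful}]
As long as rows remain, choose in them a bad subfamily of least width, and delete the rows that it meets. By the definition of $h$, we can choose it with at most $h$ members. We thus get at least $h2^r$ subfamilies, with widths in $[h]$, no two of which meet the same row. Some $2^r$ of them have the same width $w$. Index these as $T_U$, $U\subseteq[r]$. All their rows were still present when the earliest of them was chosen, so
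\begin{equation}\label{eq:narrow}
 \text{every subfamily of $\textstyle\bigcup_UT_U$ of width less than $w$ has a common point.}
\end{equation}
Suppose that $w\geq2$, and split each $T_U$ into two parts $T_U',T_U''$ of width less than $w$. By~\eqref{eq:narrow}, for each $a\in[r]$ there is a point $x_a$ that lies in all members of $T_U'$ whenever $a\in U$, and in all members of $T_U''$ whenever $a\notin U$. The Radon property gives a set $U$ and a point
\[
 x\in\conv\{x_a:a\in U\}\cap\conv\{x_a:a\notin U\}.
\]
By convexity, $x$ lies in all members of both $T_U'$ and $T_U''$, although $T_U$ is bad. Hence $w=1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Encoding bipartitions by rows is an idea of Holmsen and Lee~\cite{HolmsenLee}, and it also underlies Assouad's bound on the dual VC dimension~\cite{Assouad}. Width is the parameter behind the $t$-rainbow families of~\cite[Section~2]{KPT}.

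Although we do not need it, the finer splitting used there turns our greedy pass into a proof of the bound $h_c\leq h2^r$ of~\cite[Theorem~1.1]{KPT}. From $h2^r$ rows we get at least $2^r$ subfamilies. If none has width $1$, some width $w$ with $2\leq w\leq h<r$ occurs at least $2^{r-w+1}$ times. Index that many of these subfamilies as $T_U$, $U\subseteq\{w,\ldots,r\}$, and split each into layers $0,\ldots,w-1$ of width at most $1$. For $a\in[r]$, omit from each $T_U$ layer $a$ if $a<w$, layer $0$ if $a\in U$, and layer $1$ otherwise. By~\eqref{eq:narrow}, what remains has a common point $x_a$. Take a Radon partition $A\sqcup B=[r]$ of these points with $1\in B$, and let $U=A\cap\{w,\ldots,r\}$. Each layer of $T_U$ was omitted only for indices on one side of the partition. So the common point of the two hulls lies in all members of $T_U$, a contradiction.
\end{remark}

\section{Upper Bound on the Tverberg Number}\label{sec:upper}

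The result of this section implies~\eqref{eq:KPT}, since $6\leq4h^2$ in the range $h\geq2$ considered in~\cite{KPT}.

\begin{theorem}\label{thm:main}
For every convexity space and every $k\geq2$,
\[
 r_k\leq4k\bigl(r_h+h\log(6h_c)\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Lemma~\ref{lem:colorful} and $h<r$ give
\begin{equation}\label{eq:loghc}
 \log(6h_c)\leq\log\bigl(6(r-1)^22^r\bigr)\leq2r\qquad(r\geq3).
\end{equation}
So Theorem~\ref{thm:main} and~\eqref{eq:classical} yield $r_k\leq4k(r^{\lceil\log_2r\rceil}+2r^2)\leq12\,r^{\lceil\log_2r\rceil}k$.
\end{proof}

\paragraph{Definitions and overview of the proof of Theorem~\ref{thm:main}.}
Let $P$ be a multiset of $N$ points, let $S_1,\ldots,S_h$ be independent $p$-random subsets of $P$, and put
\[
 \eta(p)=\Prob\bigl[\conv(S_1)\cap\cdots\cap\conv(S_h)=\emptyset\bigr].
\]
We bound $\eta(p)$ from above in terms of $N$. Then we bound $\eta(1/2k)$ from below when $P$ has no Tverberg $k$-partition.

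\paragraph{Step~1: Comparing random elements with wild cards.}

\begin{lemma}\label{lem:wild}
For $0<p<1$, we have $\eta(p)\leq\Prob[\Bin(N,p)<r_h]\leq2^{r_h}e^{-pN/2}$.
\end{lemma}

\begin{proof}
For $W\subseteq P$, consider the following experiment, in which all choices are independent. An element outside $W$ joins each of the sets $S_1,\ldots,S_h$ with probability $p$. An element of $W$ becomes a \emph{wild card} with probability $p$, and is otherwise discarded. We \emph{win} if, after seeing the outcome, we can add each wild card to one of the sets so that the $h$ hulls have a common point. Let $f(W)$ be the probability of winning.

We claim that $f(W)\geq f(W\cup\{v\})$ for $v\notin W$. Fix the outcome for all elements other than $v$. If we can win without $v$, then we win in both experiments. If we cannot win by adding $v$ to any single $S_i$, then we lose in the experiment for $W\cup\{v\}$. In the remaining case $v$ is needed, and adding it to some particular $S_i$ lets us win. Then the experiment for $W\cup\{v\}$ is won with probability exactly $p$. The experiment for $W$ is won whenever $v$ joins this $S_i$, so with probability at least $p$. This proves the claim.

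Hence $1-\eta(p)=f(\emptyset)\geq f(P)$. For $W=P$, the number $Z$ of wild cards has distribution $\Bin(N,p)$. If $Z\geq r_h$, we win by distributing them according to a Tverberg $h$-partition. Therefore
\[
 \eta(p)\leq\Prob[Z<r_h]\leq2^{r_h}\,\E\bigl[2^{-Z}\bigr]=2^{r_h}(1-p/2)^N\leq2^{r_h}e^{-pN/2}.\qedhere
\]
\end{proof}

\paragraph{Step~2: Marking a bad family in each of $h_c$ independent colorings.}

\begin{lemma}\label{lem:mark}
If $P$ has no Tverberg $k$-partition, then $\eta(1/2k)\geq(6h_c)^{-h}$.
\end{lemma}

\begin{proof}
Take $h_c$ independent uniformly random colorings of $P$ with $2k$ colors. Arrange the hulls of the color classes in an $h_c\times2k$ array, with one row for each coloring. Call a set of $h$ entries in distinct rows an \emph{$h$-tuple}. Its entries are hulls of independent $(1/2k)$-random subsets, so it is bad with probability $\eta=\eta(1/2k)$.

Any $k$ entries in one row form a bad family, since otherwise their classes would extend to a Tverberg $k$-partition. So in each row we can keep removing bad families of size at most $h$ until fewer than $k$ entries are left. This gives more than $k/h$ disjoint bad families. \emph{Mark} one of them uniformly at random, independently in each row. Given the colorings, an entry is marked with probability at most $h/k$. Thus the expected number of bad $h$-tuples with all entries marked is at most
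\[
 \binom{h_c}{h}(2k)^h\,\eta\,\Bigl(\frac hk\Bigr)^h\leq(2eh_c)^h\eta\leq(6h_c)^h\eta .
\]
On the other hand, such an $h$-tuple always exists. Indeed, the $h_c$ marked families have a bad transversal, and by the definition of $h$, some $h$ of its $h_c\geq h$ members form a bad family. Hence $(6h_c)^h\eta\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N$ points have no Tverberg $k$-partition, the two lemmas give $(6h_c)^{-h}\leq2^{r_h}e^{-N/4k}$. Therefore
\[
 r_k\leq1+4k\bigl(r_h\log2+h\log(6h_c)\bigr)\leq4k\bigl(r_h+h\log(6h_c)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:wild} is the analogue for independent subsets of~\cite[Lemma~3.4]{KPT}. Changing a random model one element at a time is McDiarmid's method~\cite{McDiarmid}, and the inequality $f(\emptyset)\geq f(P)$ also follows from a domination theorem of Martineau, Poudevigne and Rax~\cite{MPR}. Applying the colorful Helly property to disjoint bad families, as in Lemma~\ref{lem:mark}, is due to Holmsen~\cite[Lemma~3.1]{Holmsen}; see also~\cite[Lemma~3.6]{KPT}.
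\end{remark}

\section{Upper Bound on the Tverberg Number in Separable Spaces}\label{sec:separable}

Throughout this section the space is $S_4$ separable. We keep Lemma~\ref{lem:mark} and replace Lemma~\ref{lem:wild}.

\paragraph{Overview of the proof of Theorem~\ref{thm:S4}.}
As in~\cite[Section~4]{KPT}, we separate half of the colors from the other half by a halfspace. There, this is iterated to build a tree, and the trees are counted through profiles and route vectors. We count only the first halfspace, and leave the rest to induction.

The Sauer--Shelah lemma~\cite{Sauer,Shelah} states that a family of subsets of an $m$-element set that shatters no $r$ elements has at most $\sum_{i<r}\binom mi$ members. Halfspaces cannot shatter $r$ points, because such points would have no Radon partition. So for $0<\varepsilon\leq1$, the number of traces of halfspaces on $m$ points is at most
\begin{equation}\label{eq:traces}
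 \sum_{i<r}\binom mi\leq\varepsilon^{-r}(1+\varepsilon)^m.
\end{equation}

\begin{lemma}\label{lem:S4}
Let $j$ be a power of $2$, and put $A_j=32^{j-1}/j^2$ and $\theta_j=1-\frac1{2j}-\frac1{2j^2}$. If a multiset $Q$ of $m$ points is colored uniformly at random with $j$ colors, then the hulls of the color classes form a bad family with probability at most $A_j^r\theta_j^m$.
\end{lemma}

\begin{proof}
For $j=1$ the bound is $0^m$ (with $0^0=1$), and the single hull is empty only if $m=0$. To pass from $j$ to $2j$, suppose that the hulls of the classes $Q_1,\ldots,Q_{2j}$ form a bad family. Some halfspace $H$ contains $\bigcap_{i>j}\conv(Q_i)$ and misses $\bigcap_{i\leq j}\conv(Q_i)$. Both $H$ and its complement are convex, so the trace $T=Q\cap H$ satisfies
\[
 \bigcap_{i\leq j}\conv(Q_i\cap T)=\emptyset
 \qquad\text{and}\qquad
 \bigcap_{i>j}\conv(Q_i\setminus T)=\emptyset .
\]
For a fixed $T$ these two events are independent, as they concern disjoint sets of points. Condition on which points of $T$ have a color in $[j]$, and apply the induction hypothesis to them. This bounds the probability of the first event by
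\[
 A_j^r\,\E\Bigl[\theta_j^{\Bin(|T|,1/2)}\Bigr]=A_j^r\Bigl(\frac{1+\theta_j}2\Bigr)^{|T|}.
\]
The same bound holds for the second event, with $m-|T|$ in place of $|T|$. Now sum over $T$, using~\eqref{eq:traces} with $\varepsilon=1/(8j^2)$. Since $A_j^2/\varepsilon=A_{2j}$ and $(1+\varepsilon)\frac{1+\theta_j}2\leq\frac{1+\theta_j}2+\varepsilon=\theta_{2j}$, the total is at most $A_{2j}^r\theta_{2j}^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S4}]
Let $P$ consist of $N$ points with no Tverberg $k$-partition. Put $p=1/2k$, and let $j$ be the power of $2$ with $h\leq j<2h$. Form $Q$ by taking, independently for each element of $P$, a Poisson number of copies with mean $jp$. Color $Q$ uniformly at random with $j$ colors. The supports of the color classes are then independent $(1-e^{-p})$-random subsets of $P$. Since $1-e^{-p}\leq p$ and $j\geq h$, their hulls form a bad family with probability at least $\eta(p)$. As $|Q|$ is Poisson with mean $jpN$, Lemmas~\ref{lem:mark} and~\ref{lem:S4} give
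\[
 (6h_c)^{-h}\leq\eta(p)\leq A_j^r\,\E\bigl[\theta_j^{|Q|}\bigr]=A_j^re^{-(1-\theta_j)jpN}\leq2^{10hr}e^{-N/4k}.
\]
By~\eqref{eq:loghc}, $r_k\leq1+4k(10\log2+2)hr\leq36hrk$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Lemma~\ref{lem:colorful} also shows that the second term in Theorem~\ref{thm:main} affects only the constant.

\begin{proposition}
There is an absolute constant $C$ such that $r_k\leq Cr_hk$ for every $k\geq2$, in every convexity space with Helly number $h\geq2$.
\end{proposition}

\begin{proof}
Put $n=r_h$. Take a minimal bad family $C_1,\ldots,C_h$, and for each $i$ take $h-1$ copies of a point $y_i\in\bigcap_{j\neq i}C_j$. In any $h$-partition of these points and for any $i$, some part avoids $y_i$, and so its hull lies in $C_i$. Thus $n>h(h-1)$.

In a partition of $[n]$ into $h$ parts, the two smallest parts have at most $2n/h$ elements together. A uniformly random $U\subseteq[n]$ contains the first and misses the second with probability at least $4^{-n/h}$. Let $D=\lceil nh4^{n/h}\rceil$. Since $h^ne^{-nh}<1$, a union bound gives a list of $D$ subsets that contains such a set $U$ for every partition. Consequently, for any points $x_1,\ldots,x_n$, some $U$ in the list satisfies $\conv\{x_a:a\in U\}\cap\conv\{x_a:a\notin U\}\neq\emptyset$. The proof of Lemma~\ref{lem:colorful} uses no other property of the $2^r$ subsets of $[r]$, so it gives $h_c\leq h^2D$. Hence
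\[
 h\log(6h_c)\leq n\log4+h\log(12nh^3)=O(n),
\]
and the assertion follows from Theorem~\ref{thm:main}.
\end{proof}

Our arguments do not improve Jamison's bound on $r_h$. In particular, they do not settle the conjecture of~\cite{KPT} that the best coefficient of $k$ is superpolynomial in $r$.

\begin{thebibliography}{99}
\small

\bibitem{AlonSmorodinsky} N.~Alon and S.~Smorodinsky, Extended VC-dimension, and Radon and Tverberg type theorems for unions of convex sets, arXiv:2506.17777.

\bibitem{Assouad} P.~Assouad, Densit\'e et dimension, \emph{Ann. Inst. Fourier} 33 (1983), 233--282.

\bibitem{Bukh} B.~Bukh, Radon partitions in convexity spaces, arXiv:1009.2384.

\bibitem{CHJL} M.~Cho, A.~F.~Holmsen, A.~Jung and H.~Liu, Strong invariants and Tverberg numbers in convexity spaces, arXiv:2607.29403.

\bibitem{Holmsen} A.~F.~Holmsen, Large cliques in hypergraphs with forbidden substructures, \emph{Combinatorica} 40 (2020), 527--537.

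\bibitem{HolmsenLee} A.~F.~Holmsen and D.-G.~Lee, Radon numbers and the fractional Helly theorem, \emph{Israel J. Math.} 241 (2021), 433--447.

\bibitem{Jamison} R.~E.~Jamison-Waldner, Partition numbers for trees and ordered sets, \emph{Pacific J. Math.} 96 (1981), 115--140.

\bibitem{KarpovskyMilman} M.~G.~Karpovsky and V.~D.~Milman, Coordinate density of sets of vectors, \emph{Discrete Math.} 24 (1978), 177--184.

\bibitem{KPT} C.~Keller, S.~Parvatikar and T.~Tran, On colorful Helly numbers and the growth of Tverberg numbers, arXiv:2608.06437.

\bibitem{KellerSmorodinsky} C.~Keller and S.~Smorodinsky, A colorful extension of VC-dimension and geometric applications, arXiv:2607.10496.

\bibitem{Levi} F.~W.~Levi, On Helly's theorem and the axioms of convexity, \emph{J. Indian Math. Soc.} 15 (1951), 65--76.

\bibitem{MPR} S.~Martineau, R.~Poudevigne and P.~Rax, Stochastic domination and lifts of random variables in percolation theory, arXiv:2504.02427.

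\bibitem{McDiarmid} C.~McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{Palvolgyi} D.~P\'alv\"olgyi, Radon numbers grow linearly, \emph{Discrete Comput. Geom.} 68 (2022), 165--171.

\bibitem{Radon} J.~Radon, Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten, \emph{Math. Ann.} 83 (1921), 113--115.

\bibitem{Sauer} N.~Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S.~Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Tverberg} H.~Tverberg, A generalization of Radon's theorem, \emph{J. London Math. Soc.} 41 (1966), 123--128.

\end{thebibliography}

\end{document}
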